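\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\rA}{\mathscr{A}}
\newcommand{\rB}{\mathscr{B}}
\newcommand{\rL}{\mathscr{L}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Gaussian and Non-Gaussian Limits for Non-Linear Langevin Equations Driven by an Arbitrary L\'evy Noise}
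\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider, on the macroscopic time scale, the position $X^\e$ of a particle with friction $|v|^\beta\sgn v$ and a weak L\'evy forcing. Kulik and Pavlyukevich proved that the finite-dimensional distributions of $X^\e$ converge to those of a non-linear filter of the noise, provided that the noise is symmetric, has no Gaussian part, and its Blumenthal--Getoor index $\alpha$ satisfies $\alpha+2\beta<4$. We determine the limit for every L\'evy process. For $\beta\le 1$, the centred position always converges to the filter. For $1<\beta<2$, it does so if and only if the noise has no Gaussian part and its L\'evy measure integrates $|z|^{4-2\beta}$ near the origin. The convergence holds in the Skorokhod $M_1$-topology. In all the other cases, apart from an elementary compound Poisson one, the limit is a Brownian motion, under a normalization of explicit order. For noises depending on $\e$, we also give a necessary and sufficient condition for the convergence to the filter.
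\end{abstract}

\noindent\textbf{Keywords:} Langevin equation; non-linear friction; L\'evy process; $M_1$-topology; resolvent equation; functional central limit theorem.

\noindent\textbf{AMS MSC 2020:} Primary 60F17; Secondary 60G51, 60H10, 60J25.

\section{Introduction and motivation}

Let a particle of unit mass move on the line against the friction force
\[
b(v)=|v|^\beta\sgn v,\qquad \beta\in\bR,
\]
so that $\dot x=v$ and $\dot v=-b(v)$. If $\beta<2$, a particle launched with velocity $v$ has the finite total displacement
\[
F(v)=\frac{|v|^{2-\beta}}{2-\beta}\sgn v .
\]
Now perturb the velocity by a slowly running L\'evy process $Z^\e_{\e t}$, and measure time in units of $1/\e$. The position and the velocity then solve
\begin{equation}\label{sys}
\di X^\e_t=\frac1\e V^\e_t\,\di t,\qquad
\di V^\e_t=-\frac1\e b(V^\e_t)\,\di t+\di Z^\e_t,\qquad
X^\e_0=x_0,\quad V^\e_0=v_0 .
\end{equation}
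We are interested in the behaviour of $X^\e$ as $\e\to0$, when $Z^\e$ equals a L\'evy process $Z$ or converges to it. Two mechanisms compete. An isolated jump $z$ of the noise shifts the particle by $F(z)$ almost instantly. This suggests that the limit is the \emph{non-linear filter} of $Z$, that is, the L\'evy process with the jumps $F(\Delta Z_t)$. On the other hand, very small jumps arrive faster than the friction can absorb them, and their joint effect is Gaussian.

In the linear case $\beta=1$, \cite{HP} proved the convergence to $Z$ in the $M_1$-topology for any fixed L\'evy process. For a symmetric $\alpha$-stable noise with $\alpha+2\beta>4$, and for a Brownian noise, \cite{EG} obtained a Brownian limit after rescaling. A related central limit theorem for rotationally invariant stable noise is due to \cite{MW}.

The convergence to the non-linear filter was established by \cite{KP}, and their work is our starting point. Their main result, Theorem 2.3, gives the convergence of finite-dimensional distributions under the following assumptions. Each $Z^\e$ is symmetric and has no Gaussian part, and it is compound Poisson if $\beta<0$. The uniform Blumenthal--Getoor index $\alpha$ of the family $\{Z^\e\}$ satisfies
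\begin{equation}\label{KPcond}
\alpha+2\beta<4 ,
\end{equation}
and a further condition on the small jumps holds if $\alpha=2$. They conjectured the $M_1$-convergence and left the boundary case $\alpha+2\beta=4$ open. Recently, \cite{ZLW} settled the boundary case for the symmetric $\alpha$-stable noise with $1<\alpha<2$. As part of a study of integrals of odd powers of the velocity, they showed that the finite-dimensional distributions converge to those of a Brownian motion after a logarithmic normalization.

In this paper we treat arbitrary L\'evy processes, with no symmetry, scaling or moment assumptions. We replace \eqref{KPcond} by a necessary and sufficient condition, and we prove the conjectured $M_1$-convergence whenever this condition holds. For a fixed noise which violates it, we prove an invariance principle. It turns out that both types of limit occur on the line $\alpha+2\beta=4$, so that the Blumenthal--Getoor index cannot separate them.

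The proofs follow the correction term method of \cite{GL}, in the resolvent form familiar from \cite{KV}. \cite{KP} take $F$ as an approximate correction term and use the symmetry to control the error. For $\beta>0$ we work with an essentially exact correction term $G_\e$ instead. It is not explicit, but for $\beta>1$ we show that
\begin{equation}\label{key0}
G_\e'(v)\asymp (r_\e+|v|)^{1-\beta},
\end{equation}
where $r_\e$ is the velocity at which friction and noise balance. The constants in \eqref{key0} \emph{do not depend on the noise}. The upper bound gives the sufficiency of our condition. The lower bound gives its necessity and the order of the Gaussian normalization.

The results are stated in Section \ref{s2}. Section \ref{s3} collects preparatory facts about the velocity, and Section \ref{s4} is devoted to the correction term. The non-Gaussian limit is derived in Section \ref{s5}, the Gaussian one in Section \ref{s6}, and the dichotomy for a fixed noise in Section \ref{s7}. One elementary case is computed in the Appendix.

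\section{Main results}\label{s2}

\subsection{Notation and preliminaries}\label{s21}

Throughout, $Z^\e$ and $Z$ are real L\'evy processes with L\'evy measures $\mu^\e,\mu$ and Gaussian coefficients $\sigma_\e,\sigma\ge0$. Our only standing assumption on them is
\begin{equation}\label{fdd}
Z^\e\to Z,\quad \e\to0,\quad\text{in the sense of finite-dimensional distributions.}
\end{equation}
A level $\delta>0$ is \emph{admissible} if $\mu(|z|=\delta)=0$. We fix an admissible $A$ and write
\[
Z^\e_t=a_\e t+\sigma_\e B^\e_t+\int_0^t\!\!\int z\,\bar N^\e(\di z\,\di s),\qquad
\bar N^\e(\di z\,\di s)=N^\e(\di z\,\di s)-\bI_{|z|\le A}\,\mu^\e(\di z)\,\di s,
\]
where $B^\e$ is a standard Brownian motion and $N^\e$ is the jump measure. The measure $\bar N$ is defined in the same way for $Z$. Let $Z^{\e,\delta}$ be $Z^\e$ minus the sum of its jumps of modulus greater than $\delta$. With $D_zf(v)=f(v+z)-f(v)$, the generator of $Z^{\e,A}$ is
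\[
\rA^\e f(v)=a_\e f'(v)+\frac{\sigma_\e^2}{2}f''(v)+\int_{|z|\le A}\big(D_zf(v)-zf'(v)\big)\,\mu^\e(\di z).
\]
All statements refer to sufficiently small $\e$. Constants $C$ do not depend on $\e$, and $\asymp$ denotes a two-sided bound with such constants. We put $\|f\|_{C^2}=\|f\|_\infty+\|f'\|_\infty+\|f''\|_\infty$, and $W$ is a standard Brownian motion.

We use the following standard consequences of \eqref{fdd}; see \citet[Sections VI.2, VII.2 and VII.3]{JS}. First,
\begin{equation}\label{bound}
|a_\e|+\sigma_\e^2+\int(z^2\wedge1)\,\mu^\e(\di z)\le C .
\end{equation}
Second, $Z^\e\Rightarrow Z$ in the $J_1$-topology. Third, for admissible $\delta$ the processes $Z^{\e,\delta}$ also converge in law in this topology, and $\mu^\e\to\mu$ weakly on $\{|z|>\delta\}$.

\smallskip\noindent\emph{Solutions.}
For $\beta>0$, the equation for $V^\e-Z^\e$ is an ordinary differential equation with a continuous monotone non-linearity, and it has a unique solution for each path of the noise. The same holds for $\beta=0$ with the usual convention for dry friction, namely that $b(V^\e_t)$ may take any value in $[-1,1]$ when $V^\e_t=0$. Here existence follows by smoothing $b$ and applying the Arzel\`a--Ascoli theorem. In both cases the distance between two solutions with the same noise does not increase. Thus for $\beta\ge0$ the solution $V^\e_t(v)$ started at $v$ is a strong Markov process and is non-decreasing in $v$.

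For $\beta<0$ we put $b(0)=0$, and our results apply to \emph{any} weak solution with $\int_0^t|b(V^\e_s)|\,\di s<\infty$. We do not study its existence. It exists, for instance, when $Z^\e$ is compound Poisson, which is the setting of \cite{KP}.

\smallskip\noindent\emph{The filter.}
For $\beta<2$, $\beta\ne1$, put
\begin{equation}\label{X}
X_t=x_0+F(v_0)+\int_0^t\!\!\int F(z)\,\bar N(\di z\,\di s),\qquad t\ge0.
\end{equation}
This process is defined when
\begin{equation}\label{F2}
\int_{|z|\le 1}|z|^{4-2\beta}\,\mu(\di z)<\infty ,
\end{equation}
which is automatic for $\beta<1$. For $\beta=1$, put $X=x_0+v_0+Z$.

The initial velocity acts as a jump at time $0$. To accommodate it, we fix an arbitrary $T>0$ and extend $X$ and the centred positions $X^\e_t-c_\e t$ to $[-1,T]$ by the value $x_0$ for $t<0$. This is unnecessary if $v_0=0$. The $M_1$-distance $d_T$ between two c\`adl\`ag functions on $[-1,T]$ is the infimum of the uniform distances between continuous, order preserving parametrizations of their completed graphs. It is dominated by the uniform distance, and $J_1$-convergence implies $M_1$-convergence; see \citet[Chapter 12]{Whitt}.

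\smallskip\noindent\emph{The balance scale.}
Let $\beta>1$ and $\chi_r(z)=(-r)\vee(z\wedge r)$. We measure the activity of the noise at the scale $r$ by a variant of the function of \cite{Pruitt},
\[
h_\e(r)=1+\frac1{r^2}\Big(\sigma_\e^2+\int_{|z|\le A}\chi_r(z)^2\,\mu^\e(\di z)\Big)
+\frac1r\Big|a_\e+\int_{|z|\le A}(\chi_r(z)-z)\,\mu^\e(\di z)\Big| .
\]
It is continuous, and by \eqref{bound} it is bounded on each $[\rho,\infty)$, $\rho>0$, uniformly in $\e$. Hence the equation $\e h_\e(r)=r^{\beta-1}$ has a largest root $r_\e>0$, and $r_\e\to0$. We put
\begin{equation}\label{scales}
\tau_\e=\e r_\e^{1-\beta}=\frac1{h_\e(r_\e)}\le 1,\qquad
\Phi_\e(z)=\int_0^{|z|}(r_\e+y)^{1-\beta}\,\di y,
\end{equation}
and
\begin{equation}\label{S}
S_\e(\delta)^2=\sigma_\e^2r_\e^{2-2\beta}+\int_{|z|\le\delta}\Phi_\e(z)^2\,\mu^\e(\di z),\qquad 0<\delta\le A.
\end{equation}
Here $\tau_\e$ is the relaxation time of the velocity, and $\Phi_\e(z)$ is the order of the response to a jump $z$ in the presence of the remaining noise. For $1<\beta<2$ we have $\Phi_\e\le|F|$, and $\Phi_\e\to|F|$ locally uniformly.

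The \emph{centring constants} $c_\e$ in the theorems below are $c_\e=0$ for $\beta=1$. For other $\beta$ they are specified in Sections \ref{s42} and \ref{s43}. They vanish whenever $Z^\e$ is symmetric.

\subsection{A fixed noise: the dichotomy}

\begin{thm}\label{t:fixed}
Let $Z^\e=Z$ be an arbitrary L\'evy process.
\begin{enumerate}
\item[(i)] Let $\beta\le1$, or let $1<\beta<2$, $\sigma=0$ and \eqref{F2} hold. Then
\[
d_T\big((X^\e_t-c_\e t)_t,\,X\big)\to0\quad\text{in probability.}
\]
\item[(ii)] Let $\beta>1$, and let either $\sigma>0$ or $\int_{|z|\le1}|z|^{(4-2\beta)_+}\mu(\di z)=\infty$. Then there are $s_\e\asymp S_\e(A)$ such that $s_\e\to\infty$ and
\begin{equation}\label{clt}
\Big(\frac{X^\e_t-c_\e t}{s_\e}\Big)_{t\in[0,T]}\Rightarrow W\quad\text{in }C[0,T].
\end{equation}
\item[(iii)] Let $1<\beta<2$ and $\sigma=0$, and let $\ell(x)=\int_{x<|z|\le A}F(z)^2\mu(\di z)$ be unbounded and slowly varying as $x\to0$. Then $s_\e^2\sim\ell(r_\e)$ in \eqref{clt}.
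\end{enumerate}
\end{thm}

The only case outside (i) and (ii) is that of $\beta\ge2$ and a compound Poisson process with a drift. It is solvable path by path. For zero drift this is Theorem 2.1 of \cite{KP}, and a non-zero drift is treated in Appendix \ref{sA}.

\begin{exam}
Let $Z$ be strictly $\alpha$-stable, $0<\alpha<2$, with the L\'evy density $k_\pm|z|^{-1-\alpha}$ for $\pm z>0$, and let $\beta>1$. By scaling, $h_\e(r)=\mathrm{const}\cdot r^{-\alpha}+O(1)$ as $r\to0$, so that $r_\e\asymp\e^{1/(\alpha+\beta-1)}$. For $\alpha+2\beta>4$ we get $s_\e^2\asymp r_\e^{4-2\beta-\alpha}$, which is the order found by \cite{EG} in the symmetric case. For $\alpha+2\beta=4$, part (iii) gives
\[
s_\e^2\sim\frac{k_++k_-}{(2-\beta)^2(3-\beta)}\,\ln\frac1\e .
\]
For $k_\pm=1$ and $\alpha>1$ this agrees, after rescaling, with the finite-dimensional limit of \cite{ZLW}.
\end{exam}

\begin{exam}
Let $1<\beta<2$ and $\alpha=4-2\beta$. Let $Z$ be symmetric with $\sigma=0$ and
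\[
\mu(\di z)=|z|^{-1-\alpha}\big(\ln(\ex/|z|)\big)^{-p}\,\bI_{|z|\le1}\,\di z .
\]
The Blumenthal--Getoor index equals $\alpha$ for every $p\in\bR$. For $p>1$, the process $X^\e$ converges to the pure jump process \eqref{X}. For $p\le1$ the limit is Brownian, with $s_\e^2\asymp(\ln\frac1\e)^{1-p}$ if $p<1$ and $s^2_\e\asymp\ln\ln\frac1\e$ if $p=1$.
\end{exam}

\subsection{General setup}

We now allow any family satisfying \eqref{fdd}. The next theorem is the main result of the paper.

\begin{thm}\label{t:main}
If $\beta\le1$, then
\begin{equation}\label{M1}
(X^\e_t-c_\e t)_t\Rightarrow X\quad\text{in the $M_1$-topology.}
\end{equation}
If $1<\beta<2$, then the following statements are equivalent:
\begin{enumerate}
\item[(a)] $\lim_{\delta\to0}\limsup_{\e\to0}S_\e(\delta)=0$;
\item[(b)] \eqref{F2} and \eqref{M1} hold;
\item[(c)] \eqref{F2} holds, and $X^\e_1-c'_\e\Rightarrow X_1$ for some real numbers $c'_\e$.
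\end{enumerate}
\end{thm}

This contains the main theorem of \cite{KP}. Indeed, under their assumptions $c_\e=\sigma_\e=0$, and $\mu^\e(|z|>r)\le Cr^{-\alpha'}$, $r\le 1$, for some $\alpha'<4-2\beta$. For $1<\beta<2$ this gives $S_\e(\delta)^2\le C\delta^{4-2\beta-\alpha'}$, so (a) holds. Moreover, \eqref{M1} implies the convergence of finite-dimensional distributions at positive times, because $X$ is a.s.\ continuous at each fixed $t>0$. The last remark also shows that (b) implies (c).

\begin{thm}\label{t:gauss}
Let $\beta>1$ and $S_\e(A)/\Phi_\e(A)\to\infty$. Then \eqref{clt} holds with the constants $s_\e=s_\e(A)\asymp S_\e(A)$ defined in \eqref{s}.
\end{thm}

Without symmetry, the centring cannot be dropped in general. For $Z_t=t$, $v_0=0$ and $\beta>1$, one has $X^\e_t\sim\e^{1/\beta-1}t$.

\section{Preparatory results}\label{s3}

\subsection{The velocity, path by path}

\begin{lem}\label{l:path}
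For any $\beta\in\bR$ and $s\le t$, the positive and negative parts of the velocity satisfy
\begin{equation}\label{path}
(V^\e_t)_\pm\le (V^\e_s)_\pm+\sup_{p,q\in[s,t]}|Z^\e_p-Z^\e_q| .
\end{equation}
For $\beta>1$ and all $v,v'\in\bR$,
\begin{equation}\label{contr}
|V^\e_t(v)-V^\e_t(v')|\le C(\e/t)^{1/(\beta-1)}=Cr_\e(\tau_\e/t)^{1/(\beta-1)} .
\end{equation}
\end{lem}

\begin{proof}
Suppose that $V^\e_t>0$. If $V^\e>0$ on $[s,t]$, the drift is negative there and $V^\e_t\le V^\e_s+Z^\e_t-Z^\e_s$. Otherwise let $p=\sup\{q\in[s,t]\colon V^\e_q\le0\}$. Then $V^\e>0$ on $(p,t]$, and either $V^\e_p\le0$, or $p>s$ and $V^\e_{p-}\le0$. Accordingly, $V^\e_t\le Z^\e_t-Z^\e_p$ or $V^\e_t\le Z^\e_t-Z^\e_{p-}$. The negative part is treated in the same way.

For $\beta>1$ and $x\ge y$ we have $b(x)-b(y)\ge2^{1-\beta}(x-y)^\beta$. This follows from the superadditivity of $x^\beta$ if the signs agree, and from its convexity otherwise. So the distance $\Delta$ between two solutions satisfies $\dot\Delta\le-2^{1-\beta}\e^{-1}\Delta^\beta$, which gives \eqref{contr}.
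\end{proof}

By \eqref{path}, $|V^\e|\le R$ on $[0,T]$ on the event
\[
\Omega^\e_R=\Big\{|v_0|+2\sup_{t\le T}|Z^\e_t|\le R\Big\}.
\]
Fix an admissible $\delta$. Let $t_1<\dots<t_n$ be the times in $(0,T]$ at which $Z^\e$ has a jump of modulus greater than $\delta$, and let $J_1,\dots,J_n$ be these jumps. Put $t_0=0$, $J_0=v_0$, $t_{n+1}=T$, and $\osc_\theta(y)=\sup\{|y_t-y_s|\colon s,t\le T,\ |t-s|\le\theta\}$. Consider the event
\[
\Omega^\e_{\delta,\theta}=\Big\{\min_{0\le k\le n}(t_{k+1}-t_k)>2\theta,\quad \osc_\theta(Z^{\e,\delta})\le2\delta\Big\}.
\]
The points $t_1,t_2,\dots$ form a Poisson process of bounded intensity. The processes $Z^{\e,\delta}$ converge in law in $J_1$, and their jumps are at most $\delta$. Therefore, see \citet[Sections 12 and 13]{Bill},
\begin{equation}\label{good}
\lim_{R\to\infty}\liminf_{\e\to0}\P(\Omega^\e_R)=1,\qquad
\lim_{\theta\to0}\liminf_{\e\to0}\P(\Omega^\e_{\delta,\theta})=1 .
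\end{equation}
For $\beta<2$, let $\Pi_t=\sum_{k=0}^nF(J_k)\bI_{t_k\le t}$, and let $\omega_R$ be the modulus of continuity of $F$ on $[-R,R]$. We set $V^\e_t=0$ for $t<0$.

\begin{lem}\label{l:M1}
Fix $R,\delta,\theta$. For small $\e$, the following holds on $\Omega^\e_R\cap\Omega^\e_{\delta,\theta}$.
\begin{enumerate}
\item[(i)] $|V^\e_t|\le3\delta$ for all $t\in[0,T]$ outside the windows $[t_k,t_k+\theta)$, $0\le k\le n$.
\item[(ii)] If $\beta<2$, then for every c\`adl\`ag function $y$ on $[-1,T]$,
\[
d_T\big(y+\Pi-F(V^\e),\,y+\Pi\big)\le\omega_R(5\delta)+\theta+3\osc_\theta(y).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) The jumps of $V^\e$ in $(t-\theta,t]$ are at most $\delta$. If $|V^\e|>\delta$ on $[t-\theta,t]$, then $V^\e$ keeps its sign there, and the drift accumulated on this interval is at least $\theta\e^{-1}\min_{[\delta,R]}b$ in modulus. It is also at most $2R+2\delta$, which is a contradiction for small $\e$. Thus $|V^\e_s|\le\delta$ for some $s\in[t-\theta,t]$, and \eqref{path} gives the claim.

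(ii) By (i), $|V^\e_{t_k}-J_k|\le3\delta$. We define a function $U$ which vanishes outside the windows. On a window with $J_k\ge0$, put
\[
U_t=J_k\wedge\inf_{s\in[t_k,t]}(V^\e_s)_+ .
\]
This function is c\`adl\`ag and non-increasing, with values in $[0,J_k]$. By \eqref{path}, $0\le(V^\e_t)_+-U_t\le5\delta$ and $(V^\e_t)_-\le5\delta$. For $J_k<0$, use the mirror definition. Then $|V^\e-U|\le5\delta$ everywhere, and so $|F(V^\e)-F(U)|\le\omega_R(5\delta)$.

The functions $\Pi-F(U)$ and $\Pi$ coincide outside the windows. Over $[t_k,t_k+\theta]$, both completed graphs pass monotonically from the level $\Pi_{t_k-}$ to the level $\Pi_{t_k}$. Hence they have parametrizations with equal space components, whose time components differ by at most $\theta$. If $y$ is continuous, it can be added along these parametrizations, which gives
\[
d_T\big(y+\Pi-F(U),\,y+\Pi\big)\le\theta+\osc_\theta(y).
\]
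A general $y$ is within $\osc_\theta(y)$ of the continuous function $\bar y_t=\theta^{-1}\int_{t-\theta}^ty_{s\vee(-1)}\,\di s$, and $\osc_\theta(\bar y)\le\osc_\theta(y)$.
\end{proof}

The windows have total length $(n+1)\theta$, and $n$ is bounded in probability for fixed $\delta$. Thus part (i) and \eqref{good} give the following.

\begin{cor}\label{c:V}
We have $V^\e_T\to0$ in probability. Let $f_\e$ be Borel functions such that $\limsup_{\e\to0}\sup_{|v|\le R}|f_\e(v)|<\infty$ for each $R$, and $f_\e(v)\to0$ as $(\e,v)\to(0,0)$. Then $\int_0^T|f_\e(V^\e_s)|\,\di s\to0$ in probability.
\end{cor}

\subsection{An averaging lemma}

\begin{lem}\label{l:av}
Let $\beta\ge0$ and $\theta=\theta_\e\to0$. Let $H_\e$ be uniformly bounded Borel functions, and put
\[
\bar H_\e(v)=\frac1\theta\,\E\int_0^\theta H_\e(V^\e_s(v))\,\di s .
\]
If $\bar H_\e(v)-\bar H_\e(0)\to0$ locally uniformly in $v$, then
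\[
\sup_{t\le T}\Big|\int_0^tH_\e(V^\e_s)\,\di s-t\bar H_\e(0)\Big|\to0\quad\text{in probability.}
\]
\end{lem}

\begin{proof}
The variables $\int_{j\theta}^{(j+1)\theta}H_\e(V^\e_s)\,\di s-\theta\bar H_\e(V^\e_{j\theta})$, $0\le j<\lfloor T/\theta\rfloor$, are martingale differences bounded by $C\theta$. By Doob's inequality, the maximum of their partial sums is $O(\sqrt\theta)$ in $L^2$. On $\Omega^\e_R$, replacing every $\bar H_\e(V^\e_{j\theta})$ by $\bar H_\e(0)$ changes these sums by $o(1)$. An incomplete block contributes $O(\theta)$.
\end{proof}

\section{The correction term}\label{s4}

\subsection{Outline}

In this section $\beta\ne1$. Let $G_\e\in C^2(\bR)$, $c_\e\in\bR$ and $0<\delta\le A$. Adding the It\^o formula for $G_\e(V^\e)$ to the first equation in \eqref{sys}, we get
\begin{equation}\label{dec}
X^\e_t-c_\e t=x_0+G_\e(v_0)-G_\e(V^\e_t)+L^{\e,\delta}_t+M^{\e,\delta}_t+\int_0^tQ_\e(V^\e_s)\,\di s,
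\end{equation}
where
\begin{align*}
L^{\e,\delta}_t&=\int_0^t\!\!\int_{|z|>\delta}D_zG_\e(V^\e_{s-})\,\bar N^\e(\di z\,\di s),\\
M^{\e,\delta}_t&=\sigma_\e\int_0^tG_\e'(V^\e_s)\,\di B^\e_s+\int_0^t\!\!\int_{|z|\le\delta}D_zG_\e(V^\e_{s-})\,\bar N^\e(\di z\,\di s),\\
Q_\e(v)&=\e^{-1}\big(v-b(v)G'_\e(v)\big)+\rA^\e G_\e(v)-c_\e .
\end{align*}
The local martingale $M^{\e,\delta}$ has the predictable quadratic variation
\begin{equation}\label{Gamma}
\br{M^{\e,\delta}}_t=\int_0^t\Gamma_{\e,\delta}(V^\e_s)\,\di s,\qquad
\Gamma_{\e,\delta}(v)=\sigma_\e^2G'_\e(v)^2+\int_{|z|\le\delta}\big(D_zG_\e(v)\big)^2\mu^\e(\di z).
\end{equation}
We will choose $G_\e$ and $c_\e$ so that, for all $\beta<2$,
\begin{equation}\label{goal}
G_\e\to F\ \text{ locally uniformly},\qquad
\sup_{t\le T}\Big|\int_0^tQ_\e(V^\e_s)\,\di s\Big|\to0\ \text{ in probability.}
\end{equation}
No condition on the small jumps is needed for this. Their whole influence is carried by $\Gamma_{\e,\delta}$, which we control through bounds on $G'_\e$.

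\subsection{Singular and dry friction: $\beta\le0$}\label{s42}

Here we take $G_\e=F$, as \cite{KP} do. For $\beta<0$ this is a $C^2$-function. For $\beta=0$, formula \eqref{dec} remains valid with $F''=\sgn$. To see this, mollify $F$ with an even kernel, and note that the first derivatives converge uniformly and the second ones converge to $\sgn$ boundedly at every point. Since $b(v)F'(v)=v$, Taylor's formula gives $Q_\e=a_\e F'+H_\e-c_\e$, where
\[
H_\e(v)=\frac{\sigma_\e^2}2F''(v)+\int_{|z|\le A}z^2\int_0^1(1-s)F''(v+sz)\,\di s\,\mu^\e(\di z).
\]
The term $a_\e F'$ is negligible by Corollary \ref{c:V}.

If $\beta<0$, the functions $H_\e$ are locally bounded and equicontinuous, uniformly in $\e$, by \eqref{bound}. We put $c_\e=H_\e(0)=\int_{|z|\le A}F\,\di\mu^\e$, and \eqref{goal} follows from Corollary \ref{c:V}.

If $\beta=0$, the functions $H_\e$ are uniformly bounded and non-decreasing. We take $\theta=\sqrt\e$ in Lemma \ref{l:av} and put $c_\e=\bar H_\e(0)$. To check the hypothesis of that lemma, we use the classical crossing argument for monotone Markov processes; cf.\ \cite{DF}. The function $\bar H_\e$ is non-decreasing. Let $0<v\le R$ and $\zeta=\inf\{t\colon V^\e_t(v)\le0\}$. Before $\zeta$ we have $0<V^\e_t(v)=v+Z^\e_t-t/\e$, so that
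\[
\zeta\wedge\theta\le\e\Big(R+\sup_{t\le1}|Z^\e_t|\Big).
\]
Since $V^\e_\zeta(v)\le0$, the strong Markov property at $\zeta$ gives
\[
0\le\bar H_\e(v)-\bar H_\e(0)\le2\|H_\e\|_\infty\,\frac{\E(\zeta\wedge\theta)}{\theta}\to0
\]
uniformly in $v\in(0,R]$. Negative $v$ are treated in the same way, and \eqref{goal} follows.

In both cases, if $Z^\e$ is symmetric, then $H_\e$ is odd and $c_\e=0$.

\subsection{The resolvent equation: $\beta>0$}\label{s43}

We smooth the friction slightly, only to obtain a $C^2$ correction term. Put $\br v_\kappa=(v^2+\kappa^2)^{1/2}$ and $b_\kappa(v)=v\br v_\kappa^{\beta-1}$. Then $b'_\kappa(v)=(\beta v^2+\kappa^2)\br v_\kappa^{\beta-3}$, and
\begin{equation}\label{bk}
(1\wedge\beta)\br v_\kappa^{\beta-1}\le b_\kappa'(v)\le(1\vee\beta)\br v_\kappa^{\beta-1},\qquad
|b''_\kappa(v)|\le C\br v_\kappa^{\beta-2}.
\end{equation}
Choose $\kappa=\kappa_\e\in(0,\e]$ so small that $|b_\kappa-b|\le\e^3$ on $[-1/\e,1/\e]$, and that $\kappa\le r_\e$ if $\beta>1$. Let $\hat V_t(v)$ solve
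\[
\di\hat V_t=-\e^{-1}b_\kappa(\hat V_t)\,\di t+\di Z^{\e,A}_t,\qquad \hat V_0=v,
\]
and define
\begin{equation}\label{g}
g_\e(v)=\frac1\e\int_0^\infty\ex^{-t}\,\E\hat V_t(v)\,\di t,\qquad c_\e=g_\e(0),\qquad G_\e=g_\e-c_\e .
\end{equation}
The proof of \eqref{path} applies to $\hat V$, and $Z^{\e,A}$ has bounded jumps. Hence all moments of $\sup_{s\le t}|\hat V_s(v)|$ are finite and grow at most polynomially in $t$, so $g_\e$ is well defined. For a symmetric noise it is odd, and $c_\e=0$.

For each path of the noise, $\hat V_t(v)$ is smooth in $v$, with
\[
\Xi_t:=\partial_v\hat V_t=\exp\Big(-\frac1\e\int_0^tb'_\kappa(\hat V_s)\,\di s\Big),\qquad
\partial^2_v\hat V_t=-\frac{\Xi_t}\e\int_0^tb''_\kappa(\hat V_s)\,\Xi_s\,\di s .
\]
Since $|b''_\kappa|\le C\kappa^{-1}b'_\kappa$, we have $|\partial_v^2\hat V_t|\le C/\kappa$. Thus $g_\e\in C^2(\bR)$, $g''_\e$ is bounded, and
\begin{equation}\label{FK}
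0<G'_\e(v)=\frac1\e\int_0^\infty\ex^{-t}\,\E\,\Xi_t\,\di t\le\frac1\e .
\end{equation}
By the Markov property, $g_\e(v)=\e^{-1}\int_0^t\ex^{-s}\E\hat V_s\,\di s+\ex^{-t}\E g_\e(\hat V_t)$. Applying the It\^o formula and differentiating at $t=0$, we get
\begin{equation}\label{res}
g_\e(v)+\e^{-1}b_\kappa(v)g'_\e(v)-\rA^\e g_\e(v)=\e^{-1}v .
\end{equation}
Consequently $Q_\e=G_\e+\e^{-1}(b_\kappa-b)G_\e'$, and
\begin{equation}\label{Q}
|Q_\e(v)-G_\e(v)|\le\e,\qquad|v|\le1/\e .
\end{equation}

\begin{lem}\label{l:weak}
Let $0<\beta<1$ and $\delta>0$. Then, for small $\e$, $G'_\e(v)\le\frac2\beta\br v_\delta^{1-\beta}$ for all $v$.
\end{lem}

\begin{proof}
Let $w(v)=\br v_\delta^{1-\beta}$ and $f=\e w+(b_\kappa w)'-\e\rA^\e w$. We have $b_\kappa w'\ge0$, and $b'_\kappa w\ge\beta$ as soon as $\kappa\le\delta$. The derivatives $w',w''$ are bounded, so $|\rA^\e w|\le C_\delta$. Hence $f\ge\beta/2$ for small $\e$. By the It\^o formula,
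\[
\ex^{-t}\Xi_t\,w(\hat V_t)+\frac1\e\int_0^t\ex^{-s}\Xi_s\,f(\hat V_s)\,\di s
\]
is a non-negative local martingale. Its expectation is therefore at most $w(v)$, and \eqref{FK} gives the claim.
\end{proof}

\subsection{The two-sided estimate: $\beta>1$}

The next lemma is the central estimate of the paper.

\begin{lem}\label{l:key}
Let $\beta>1$. There are a constant $C$ and a bounded non-decreasing function $\omega$ with $\omega(0+)=0$, both depending only on $\beta$, such that for all $v,v'\in\bR$
\begin{gather}
C^{-1}(r_\e+|v|)^{1-\beta}\le G'_\e(v)\le C(r_\e+|v|)^{1-\beta},\label{key}\\
|G'_\e(v)-G'_\e(v')|\le r_\e^{1-\beta}\,\omega\big(|v-v'|/r_\e\big).\label{equi}
\end{gather}
\end{lem}

\begin{proof}
1. \emph{Rescaling.} Write $r=r_\e$, $\tau=\tau_\e$ and $k=\kappa/r\le1$. By \eqref{scales}, the process $Y_t=\hat V_{\tau t}(ry)/r$ starts at $y$ and has the generator $\rL f=-b_kf'+\rB f$. Here
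\[
\rB f(y)=\tau\,\rA^\e[f(\cdot/r)](ry)=\hat af'(y)+\frac{\hat\sigma^2}2f''(y)+\int\big(D_zf(y)-\chi_1(z)f'(y)\big)\,\nu(\di z)
\]
for a certain L\'evy triplet $(\hat a,\hat\sigma^2,\nu)$. The identity $\tau h_\e(r)=1$ says exactly that
\begin{equation}\label{norm}
\tau+|\hat a|+\hat\sigma^2+\int(z^2\wedge1)\,\nu(\di z)=1 .
\end{equation}
In particular $\|\rB f\|_\infty\le2\|f\|_{C^2}$. We record for later use that this implies
\begin{equation}\label{Abound}
\big\|\rA^\e[f(\cdot/\rho)]\big\|_\infty\le2\tau_\e^{-1}\|f\|_{C^2},\qquad\rho\ge r_\e .
\end{equation}
Formula \eqref{FK} becomes $G'_\e(ry)=r^{1-\beta}u(y)$, where
\[
u(y)=\int_0^\infty\E_y\ex^{-I_t}\,\di t,\qquad I_t=\int_0^t\big(\tau+b'_k(Y_s)\big)\,\di s .
\]
We estimate $u$ uniformly over all $k\in(0,1]$ and all data satisfying \eqref{norm}.

\smallskip
2. \emph{Exponential decay.} We claim that $\E_y\ex^{-I_1}\le1-c$ for some $c=c(\beta)>0$. Otherwise there is a sequence of data and starting points along which $I_1\to0$ in probability. Since $I_1\ge\tau+\int_0^1|Y_s|^{\beta-1}\di s$, along this sequence $\tau\to0$, and $Y\to0$ in measure on $[0,1]\times\Omega$.

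Let $f$ be smooth, with $f'$ of compact support. Then $\rL f$ is bounded and Lipschitz continuous uniformly along the sequence, because $(\rB f)'=\rB f'$. With $\phi(t)=6t(1-t)$, Dynkin's formula and integration by parts give
\[
\int_0^1\phi(t)\,\E\rL f(Y_t)\,\di t=-\int_0^1\phi'(t)\,\E f(Y_t)\,\di t .
\]
The left hand side equals $\rL f(0)+o(1)=\rB f(0)+o(1)$. The right hand side tends to $-f(0)\int_0^1\phi'(t)\,\di t=0$. Hence $\rB f(0)\to0$.

First take $f(z)=z^2$ on $[-1,1]$, with $f\ge1$ elsewhere. This gives $\hat\sigma^2+\int(z^2\wedge1)\,\di\nu\to0$. Then take $f(z)=z$ on $[-1,1]$, which gives $\hat a\to0$. Together with $\tau\to0$, this contradicts \eqref{norm} and proves the claim. By the Markov property,
\begin{equation}\label{decay}
\sup_y\E_y\ex^{-I_t}\le C\ex^{-ct},\qquad\text{and so}\qquad u\le C .
\end{equation}

3. \emph{Comparison with a barrier.} For $K\ge1$, put
\[
w_K(y)=\br y_K^{1-\beta},\qquad f_K=\tau w_K+(b_kw_K)'-\rB w_K .
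\]
We have $|\rB w_K|\le2\|w_K\|_{C^2}\le CK^{1-\beta}$. Moreover,
\[
(b_kw_K)'=w_K\br y_k^{\beta-1}\Big(1+(\beta-1)\frac{y^2}{y^2+k^2}-(\beta-1)\frac{y^2}{y^2+K^2}\Big),
\]
so that
\begin{equation}\label{barrier}
\big(\br y_k/\br y_K\big)^{\beta-1}\le(b_kw_K)'\le\beta .
\end{equation}
The process $\ex^{-I_t}w_K(Y_t)+\int_0^t\ex^{-I_s}f_K(Y_s)\,\di s$ is a local martingale. It is dominated by $C(1+\int_0^\infty\ex^{-I_s}\di s)$, which is integrable by \eqref{decay}. Thus for every stopping time $\zeta\le\infty$,
\begin{equation}\label{stop}
w_K(y)=\E_y\Big[\int_0^\zeta\ex^{-I_s}f_K(Y_s)\,\di s+\ex^{-I_\zeta}w_K(Y_\zeta)\bI_{\zeta<\infty}\Big].
\end{equation}
For $K=1$ and $\zeta=\infty$, the bound $f_1\le C$ gives $w_1\le Cu$. This is the lower estimate in \eqref{key}.

For the upper estimate, note that $f_K\ge2^{(1-\beta)/2}-CK^{1-\beta}$ on $\{|y|\ge K\}$, by \eqref{barrier}. Fix $K=K(\beta)$ for which this number is positive. Then $1\le Cf_K$ outside $[-K,K]$, while $u\le Cw_K$ on $[-K,K]$ by \eqref{decay}. Let $\zeta=\inf\{t\colon|Y_t|\le K\}$. The strong Markov property and \eqref{stop} yield
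\[
u(y)=\E_y\Big[\int_0^\zeta\ex^{-I_s}\,\di s+\ex^{-I_\zeta}u(Y_\zeta)\bI_{\zeta<\infty}\Big]\le Cw_K(y).
\]

4. \emph{Equicontinuity.} Let $\gamma=(\beta-1)\wedge1$ and $|y-y'|\le\eta\le1$. Integrating the bound for $b''_k$ in \eqref{bk}, we get
\[
|b'_k(y)-b'_k(y')|\le C\eta^\gamma\big(1+b'_k(y)\wedge b'_k(y')\big).
\]
The solutions started at $y$ and $y'$ and driven by the same noise stay within the distance $\eta$. So their exponents $I,I'$ satisfy $|I_t-I'_t|\le C\eta^\gamma(t+I_t\wedge I'_t)$, and
\[
|\ex^{-I_t}-\ex^{-I'_t}|\le|I_t-I'_t|\,\ex^{-I_t\wedge I'_t}\le C\eta^\gamma(1+t).
\]
Together with \eqref{decay}, this gives
\[
|u(y)-u(y')|\le C\int_0^\infty\min\{\eta^\gamma(1+t),\ex^{-ct}\}\,\di t .
\]
The right hand side tends to $0$ with $\eta$. Since $u$ is bounded, \eqref{equi} follows.
\end{proof}

\subsection{Convergence to the deterministic response}

\begin{lem}\label{l:conv}
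Let $0<\beta<2$, $\beta\neq1$. Then \eqref{goal} holds. If $\beta>1$, then moreover
\begin{equation}\label{ratio}
\lim_{K\to\infty}\limsup_{\e\to0}\sup_{|v|\ge Kr_\e}\Big|\frac{G_\e(v)}{F(v)}-1\Big|=0 .
\end{equation}
\end{lem}

\begin{proof}
Take any sequence $\e\to0$. If $\beta<1$, let $\rho=1$. If $\beta>1$, let $\rho=\rho_\e$ be any numbers with $\rho/r_\e\to\infty$. Put $u_\e(y)=\rho^{\beta-1}G'_\e(\rho y)$. By Lemmas \ref{l:weak} and \ref{l:key}, we have $0\le u_\e\le C\br y_1^{1-\beta}$ in the first case and $0\le u_\e\le C|y|^{1-\beta}$ in the second. Both majorants are locally integrable. Hence every subsequence has a further subsequence along which $u_\e$ converges to some $u_0\ge0$, weakly in $L^1$ on bounded intervals.

Equation \eqref{res} at the point $\rho y$ reads
\[
b_{\kappa/\rho}(y)u_\e(y)-y=\frac\e\rho\,(\rA^\e g_\e-g_\e)(\rho y).
\]
Let $\phi\in C_c^\infty(\bR)$ and $\psi_\e(x)=\int u_\e(y)\phi(y-x)\,\di y$. Integration by parts shows that $\int g_\e(v+\rho y)\phi'(y)\,\di y=-\rho^{2-\beta}\psi_\e(v/\rho)$. Since $\rA^\e$ commutes with translations,
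\[
\int\big(b_{\kappa/\rho}(y)u_\e(y)-y\big)\phi'(y)\,\di y=\e\rho^{1-\beta}\Big(\psi_\e(0)-\rA^\e[\psi_\e(\cdot/\rho)](0)\Big).
\]
If $\beta<1$, the functions $\psi_\e$ are bounded in $C^2[-A,A]$, and the right hand side is $O(\e)$. If $\beta>1$, then $\|\psi_\e\|_{C^2}\le C$. By \eqref{Abound}, the right hand side is then at most $C\e\rho^{1-\beta}/\tau_\e=C(r_\e/\rho)^{\beta-1}$ in modulus. In both cases it tends to $0$.

Since $b_{\kappa/\rho}\to b$ locally uniformly, $b(y)u_0(y)-y$ is a.e.\ equal to a constant. This constant is zero, because $y\,b(y)u_0(y)\ge0$. Thus $u_0=|y|^{1-\beta}=F'$, and
\[
\rho^{\beta-2}G_\e(\rho y)=\int_0^yu_\e(x)\,\di x\to F(y),\qquad y\in\bR.
\]
By monotonicity the convergence is locally uniform. The choice $\rho=1$ gives the first part of \eqref{goal}. The second part follows from \eqref{Q} and Corollary \ref{c:V}. The choice $y=\pm1$, with arbitrary $\rho/r_\e\to\infty$, gives \eqref{ratio}.
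\end{proof}

\section{Proof of Theorem \ref{t:main}: sufficiency}\label{s5}

If $\beta=1$, then $X^\e=x_0+v_0+Z^\e-V^\e=y+\Pi-F(V^\e)$ with $y_t=x_0+Z^{\e,\delta}_{t\vee0}$. By Lemma \ref{l:M1}, the $M_1$-distance between $X^\e$ and $y+\Pi=x_0+v_0+Z^\e$ is at most $11\delta+\theta$ on $\Omega^\e_R\cap\Omega^\e_{\delta,\theta}$. By \eqref{good} it tends to $0$ in probability, and \eqref{M1} follows. From now on, $\beta<2$ and $\beta\ne1$.

\subsection{Large jumps}\label{s51}

This step does not use condition (a). For an admissible $\delta\le A$, put
\[
\bL^{\e,\delta}_t=\int_0^t\!\!\int_{|z|>\delta}F(z)\,\bar N^\e(\di z\,\di s),
\]
and define $\bL^\delta$ in the same way from $\bar N$. These are compound Poisson processes with drifts, and their jump measures and drifts converge. Hence $\bL^{\e,\delta}\Rightarrow\bL^\delta$ in $J_1$.

Let $q_\e(v,z)=|D_zG_\e(v)-F(z)|$. By \eqref{goal} and the weak convergence of $\mu^\e$ on $\{|z|>\delta\}$, Corollary \ref{c:V} applies to both functions
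\[
\int_{\delta<|z|\le A}q_\e(v,z)\,\mu^\e(\di z),\qquad\int_{|z|>\delta}\big(q_\e(v,z)\wedge1\big)\,\mu^\e(\di z).
\]
The first one controls the compensator in $L^{\e,\delta}-\bL^{\e,\delta}$. The second one is uniformly bounded, so that
\[
\E\int_0^T\!\!\int_{|z|>\delta}\big(q_\e(V^\e_{s-},z)\wedge1\big)\,N^\e(\di z\,\di s)\to0 .
\]
Therefore $L^{\e,\delta}-\bL^{\e,\delta}\to0$ uniformly on $[0,T]$ in probability. Now \eqref{dec} and \eqref{goal} give, uniformly in $t\in[0,T]$,
\begin{equation}\label{dec2}
X^\e_t-c_\e t=x_0+F(v_0)+\bL^{\e,\delta}_t-F(V^\e_t)+M^{\e,\delta}_t+o_{\P}(1).
\end{equation}

\subsection{Small jumps}

Let $\beta<1$. Then $0\le G'_\e(v)\le C\br v_\delta^{1-\beta}$ for small $\e$, with $C$ independent of $\delta$. This is obvious for $\beta\le0$, and it is Lemma \ref{l:weak} otherwise. By \eqref{bound}, $\Gamma_{\e,\delta}(v)\le C(\delta^{2-2\beta}+|v|^{2-2\beta})$. So Corollary \ref{c:V} gives
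\[
\br{M^{\e,\delta}}_T\le CT\delta^{2-2\beta}+o_\P(1).
\]

Let $\beta>1$. The integral of $(r_\e+|y|)^{1-\beta}$ over any interval of length $|z|$ is at most $2\Phi_\e(z)$. Thus \eqref{key} yields, for all $v$, $z$ and $\delta\le A$,
\begin{equation}\label{upper}
|D_zG_\e(v)|\le C\Phi_\e(z),\qquad\Gamma_{\e,\delta}(v)\le CS_\e(\delta)^2 .
\end{equation}
These two bounds hold for every $\beta>1$, with $C=C(\beta)$.

Lenglart's inequality states that $\P(\sup_{t\le T}|M_t|\ge\eta)\le\eta'/\eta^2+\P(\br M_T\ge\eta')$ for a locally square integrable martingale $M$ with $M_0=0$; see \citet[Lemma I.3.30]{JS}. Hence, if $\beta<1$ or (a) holds,
\begin{equation}\label{small}
\lim_{\delta\to0}\limsup_{\e\to0}\P\Big(\sup_{t\le T}|M^{\e,\delta}_t|>\eta\Big)=0,\qquad\eta>0 .
\end{equation}
Note also that (a) implies \eqref{F2}. Indeed, for admissible $\delta'<\delta$,
\[
\int_{\delta'<|z|\le\delta}F^2\,\di\mu=\lim_{\e\to0}\int_{\delta'<|z|\le\delta}\Phi_\e^2\,\di\mu^\e\le\limsup_{\e\to0}S_\e(\delta)^2 .
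\]

\subsection{Convergence in the $M_1$-topology}\label{s53}

Let $X^{\e,\delta}=x_0+F(v_0)+\bL^{\e,\delta}$, extended by $x_0$ to negative times. Then $X^{\e,\delta}=y+\Pi$, where
\[
y_t=x_0-t_+\int_{\delta<|z|\le A}F\,\di\mu^\e,\qquad\osc_\theta(y)\le C_\delta\theta .
\]
By \eqref{dec2} and Lemma \ref{l:M1}, on $\Omega^\e_R\cap\Omega^\e_{\delta,\theta}$ we have
\[
d_T\big((X^\e_t-c_\e t)_t,X^{\e,\delta}\big)\le\omega_R(5\delta)+(1+3C_\delta)\theta+\sup_{t\le T}|M^{\e,\delta}_t|+o_\P(1).
\]
Let $\e\to0$, $\theta\to0$, $\delta\to0$ and $R\to\infty$, in this order. By \eqref{good} and \eqref{small},
\[
\lim_{\delta\to0}\limsup_{\e\to0}\P\Big(d_T\big((X^\e_t-c_\e t)_t,X^{\e,\delta}\big)>\eta\Big)=0,\qquad\eta>0 .
\]
As $\e\to0$, $X^{\e,\delta}\Rightarrow x_0+F(v_0)+\bL^\delta$. As $\delta\to0$, the latter process tends to $X$ uniformly in probability, by \eqref{F2} and Doob's inequality. These three facts give \eqref{M1}; see \citet[Theorem 3.2]{Bill}.

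If $Z^\e=Z$, then $\bL^{\e,\delta}=\bL^\delta$, and the same argument gives the convergence in probability.\qed

\section{The Gaussian regime}\label{s6}

In this section $\beta>1$. We first show that the martingale $M^{\e,\delta}$ is asymptotically Gaussian whenever it is much larger than its own jumps. Theorem \ref{t:gauss} follows by taking $\delta=A$, and the necessity of (a) by letting $\delta\to0$.

\subsection{The martingale of small jumps}

Put $\theta_\e=\sqrt{\tau_\e}$ and
\begin{equation}\label{s}
s_\e(\delta)^2=\frac1{\theta_\e}\,\E\int_0^{\theta_\e}\Gamma_{\e,\delta}\big(V^\e_t(0)\big)\,\di t .
\end{equation}

\begin{lem}\label{l:clt}
We have $s_\e(\delta)\asymp S_\e(\delta)$ uniformly in $\delta\in(0,A]$. Suppose that, along a sequence $\e\to0$, the levels $\delta=\delta_\e\in[r_\e,A]$ satisfy $S_\e(\delta)/\Phi_\e(\delta)\to\infty$. Then, along this sequence, $\br{M^{\e,\delta}}_t/s_\e(\delta)^2\to t$ in probability for each $t$, and $M^{\e,\delta}/s_\e(\delta)\Rightarrow W$.
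\end{lem}

\begin{proof}
We drop the indices $\e$ and $\delta$.

1. Take an even function $\phi\in C^2(\bR)$ which is non-decreasing on $[0,\infty)$ and has $\phi'(y)=y^{-\beta}$ for $y\ge1$. Since $\beta>1$, we have $\|\phi\|_{C^2}<\infty$. For $K\ge1$, the function $f(v)=\phi(v/(Kr))$ satisfies
\[
\e^{-1}b(v)f'(v)\ge\tau^{-1}K^{\beta-1}\,\bI_{|v|\ge Kr}.
\]
By \eqref{Abound} and \eqref{bound}, the generator of $Z^\e$ applied to $f$ is bounded by $C/\tau$. Since $\theta\ge\tau$, Dynkin's formula on $[0,\theta]$ gives
\begin{equation}\label{occ}
\frac1\theta\int_0^\theta\P\big(|V^\e_t(0)|\ge Kr\big)\,\di t\le CK^{1-\beta}.
\end{equation}
Fix $K$ for which the right hand side is at most $1/2$. For $|v|\le Kr$, the lower estimate in \eqref{key} gives
\[
G'(v)\ge C^{-1}(K+1)^{1-\beta}r^{1-\beta},\qquad|D_zG(v)|\ge C^{-1}(K+1)^{1-\beta}\Phi(z).
\]
So $\Gamma(v)\ge S^2/C$ for these $v$. Together with \eqref{occ} and \eqref{upper}, this proves $s\asymp S$.

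2. By the definition of $\Phi$,
\begin{equation}\label{Phi}
2^{1-\beta}r^{1-\beta}(|z|\wedge r)\le\Phi(z)\le r^{1-\beta}|z| .
\end{equation}
Since $\delta\ge r$, it follows that $r^{2-\beta}\le C\Phi(\delta)$, and that $\Phi(z)\le C\Phi(\delta)(|z|\wedge r)/r$ for $|z|\le\delta$. Therefore $S^2\le C\Phi(\delta)^2h(r)=C\Phi(\delta)^2/\tau$. The hypothesis thus forces $\tau\to0$, so that $\theta\to0$ and $\theta/\tau\to\infty$.

3. Let $|v-v'|\le\eta r$. By \eqref{key}, \eqref{equi} and \eqref{Phi},
\[
|D_zG(v)-D_zG(v')|\le r^{1-\beta}\min\{\omega(\eta)|z|,\,C\eta r\}\le C(\omega(\eta)+\eta)\,\Phi(z).
\]
Hence $H=\Gamma/s^2$ satisfies $0\le H\le C$ and $|H(v)-H(v')|\le C(\omega(\eta)+\eta)$. By \eqref{contr}, for $t\ge\sqrt{\tau\theta}$ and every $v$,
\[
|V^\e_t(v)-V^\e_t(0)|\le Cr(\tau/\theta)^{1/(2\beta-2)}=o(r).
\]
The remaining times form a vanishing fraction of $[0,\theta]$. So $\bar H(v)-\bar H(0)\to0$ uniformly in $v$, in the notation of Lemma \ref{l:av}. Since $\bar H(0)=1$, that lemma gives $\br M_t/s^2\to t$.

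By \eqref{upper}, the jumps of $M/s$ are bounded by $C\Phi(\delta)/S\to0$. Local martingales started at $0$, with uniformly vanishing jumps and with continuous predictable quadratic variations tending to $t$ in probability, converge in law to $W$; see \citet[Theorem 7.1.4]{EK}.
\end{proof}

\subsection{Proof of Theorem \ref{t:gauss}}

We use \eqref{dec} with $\delta=A$. The function $\Phi_\e$ is concave on $[0,\infty)$, so \eqref{upper} gives
\[
|G_\e(z)|+|D_zG_\e(v)|\le C\Phi_\e(A)(1+|z|).
\]
The variables $\sup_{t\le T}|V^\e_t|$ and $\int_0^T\!\int_{|z|>A}(1+|z|)N^\e(\di z\,\di s)$ are bounded in probability. Also, $\Phi_\e(A)$ is bounded away from zero. In view of \eqref{Q}, all the terms on the right hand side of \eqref{dec} other than $M^{\e,A}$ are therefore $O_\P(\Phi_\e(A))$, uniformly on $[0,T]$. Since $\Phi_\e(A)=o(s_\e(A))$, Lemma \ref{l:clt} gives \eqref{clt}.\qed

\subsection{Proof of Theorem \ref{t:main}: necessity}

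It remains to show that (c) implies (a). Let $1<\beta<2$, and suppose that \eqref{F2} holds but (a) fails. Since $S_\e(\delta)$ is monotone in $\delta$, there is $\eta>0$ with $\limsup_{\e\to0}S_\e(\delta)>\eta$ for every $\delta$.

Take admissible levels $\delta_n\to0$. By Section \ref{s51} and Corollary \ref{c:V}, with $T=1$, we can choose $\e_n\to0$ so fast that $S_{\e_n}(\delta_n)>\eta$, $r_{\e_n}\le\delta_n$, and
\[
X^{\e_n}_1-c_{\e_n}=x_0+F(v_0)+\bL^n_1+M^n_1+o_\P(1),\qquad x_0+F(v_0)+\bL^n_1\Rightarrow X_1 .
\]
Here the superscript $n$ stands for $(\e_n,\delta_n)$. Since $\Phi_{\e_n}(\delta_n)\le F(\delta_n)\to0$, Lemma \ref{l:clt} applies. After passing to a subsequence, $s_n=s_{\e_n}(\delta_n)\to s\in(0,\infty]$.

If $s=\infty$, then $(X^{\e_n}_1-c_{\e_n})/s_n\Rightarrow W_1$. In this case no shifts of $X_1^{\e_n}$ are tight, and (c) fails.

Let $s<\infty$. Fix $\lambda\ne0$, write $\E\ex^{\im\lambda\bL^n_t}=\ex^{t\psi_n}$, and put, with $\e=\e_n$,
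\[
\Psi^n_t=\int_0^t\Big[-\frac{\lambda^2\sigma_\e^2}2(G_\e')^2+\int_{|z|\le\delta_n}\big(\ex^{\im\lambda D_zG_\e}-1-\im\lambda D_zG_\e\big)\mu^\e(\di z)\Big](V^\e_p)\,\di p .
\]
By \eqref{upper}, for $t\le1$,
\[
|\Psi^n_t|\le\frac{\lambda^2}2\br{M^n}_1\le C,\qquad
\Big|\Psi^n_1+\frac{\lambda^2}2\br{M^n}_1\Big|\le CF(\delta_n).
\]
Hence $\Psi^n_1\to-\lambda^2s^2/2$ boundedly in probability. The processes $\bL^n$ and $M^n$ have no common jumps. So by the It\^o formula, $\exp(\im\lambda(\bL^n_t+M^n_t)-t\psi_n-\Psi^n_t)$ is a local martingale, and it is bounded on $[0,1]$. Thus
\[
\E\exp\big(\im\lambda(\bL^n_1+M^n_1)-\Psi^n_1\big)=\E\ex^{\im\lambda\bL^n_1},
\]
and consequently
\[
\big|\E\ex^{\im\lambda X^{\e_n}_1}\big|\to\ex^{-\lambda^2s^2/2}\big|\E\ex^{\im\lambda X_1}\big|<\big|\E\ex^{\im\lambda X_1}\big| .
\]
The inequality is strict because an infinitely divisible characteristic function has no zeros. A shift does not change the modulus of a characteristic function, so (c) fails again.\qed

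\section{Proof of Theorem \ref{t:fixed}}\label{s7}

(i) If $1<\beta<2$ and $\sigma=0$, then $S_\e(\delta)^2\le\int_{|z|\le\delta}F^2\,\di\mu$, so \eqref{F2} implies (a). The convergence in probability was obtained in Section \ref{s5}.

\smallskip
(ii) By Theorem \ref{t:gauss}, it is enough to check that $S_\e(A)/\Phi_\e(A)\to\infty$. If $\sigma>0$, this follows from
\[
\frac{\Phi_\e(A)}{r_\e^{1-\beta}}=\int_0^A(1+y/r_\e)^{1-\beta}\,\di y\to0 .
\]
If the integral in (ii) diverges, it follows from Fatou's lemma, since
\[
\frac{\Phi_\e(z)}{\Phi_\e(A)}\to\Big(\frac{|z|}{A}\Big)^{(2-\beta)_+},\qquad z\ne0 .
\]
For $\beta\ge2$, the last limit holds because $\Phi_\e(A)\to\infty$ while $\Phi_\e(A)-\Phi_\e(z)$ stays bounded.

\smallskip
(iii) Write $r=r_\e$. For $|z|\le2^{-j}r$, \eqref{Phi} gives $\Phi_\e(z)\le2^{-j(\beta-1)}|F(z)|$. Hence
\[
\frac{S_\e(r)^2}{\ell(r)}\le\sum_{j\ge0}4^{-j(\beta-1)}\,\frac{\ell(2^{-j-1}r)-\ell(2^{-j}r)}{\ell(r)} .
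\]
Each term tends to $0$ by slow variation. The terms have a summable majorant, because $\ell(x/2)\le2^{\beta-1}\ell(x)$ for all small $x$. So the sum tends to $0$. Since $\Phi_\e\le|F|$, we conclude that
\begin{equation}\label{sv}
S_\e(A)^2\le C\ell(r),\qquad S_\e(K'r)^2=o(\ell(r))\quad\text{for each }K'\ge1 .
\end{equation}
Fix $K\ge1$. Let $K'>2K$, $|v|\le Kr$ and $|z|>K'r$. Then
\[
|G_\e(v)|\le C(K/K')^{2-\beta}|F(z)|,\qquad \frac{F(v+z)}{F(z)}=\Big(1+\frac vz\Big)^{2-\beta}.
\]
By \eqref{ratio}, $D_zG_\e(v)/F(z)\to1$ uniformly in such $v,z$, when first $\e\to0$ and then $K'\to\infty$. We have $\ell(K'r)\sim\ell(r)$. By \eqref{upper} and \eqref{sv}, the jumps $|z|\le K'r$ contribute $o(\ell(r))$ to $\Gamma_{\e,A}$. Therefore $\Gamma_{\e,A}(v)/\ell(r)\to1$ uniformly in $|v|\le Kr$.

This ratio is bounded on the whole line, again by \eqref{upper} and \eqref{sv}. Now \eqref{s} and \eqref{occ} give
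\[
\limsup_{\e\to0}\Big|\frac{s_\e^2}{\ell(r_\e)}-1\Big|\le CK^{1-\beta},
\]
and it remains to let $K\to\infty$.\qed

\appendix

\section{Compound Poisson noise with a drift, $\beta\ge2$}\label{sA}

Let $Z_t=mt+\sum_{k\ge1}J_k\bI_{t_k\le t}$ with $m\ne0$, and put $t_0=0$, $J_0=v_0$. After a change of sign we may assume that $m>0$. Put
\[
\rho=(m\e)^{1/\beta},\qquad\Theta(y)=\int_1^y\frac{x-1}{b(x)-1}\,\di x .
\]
Between the jumps, the constant $\rho$ solves the velocity equation, and $\frac{\di}{\di t}\Theta(V^\e_t/\rho)=-\rho^{\beta-2}(V^\e_t-\rho)/\e$. Hence
\[
\rho^{\beta-2}\Big(X^\e_t-x_0-\frac{\rho t}\e\Big)=\Theta\Big(\frac{v_0}\rho\Big)-\Theta\Big(\frac{V^\e_t}\rho\Big)
+\sum_{0<t_k\le t}\Big[\Theta\Big(\frac{V^\e_{t_k-}+J_k}\rho\Big)-\Theta\Big(\frac{V^\e_{t_k-}}\rho\Big)\Big].
\]
By \eqref{contr}, $|V^\e_t-\rho|\le C(\e/(t-t_k))^{1/(\beta-1)}=o(\rho)$ for $t_k<t<t_{k+1}$. Thus $V^\e_{t_k-}/\rho\to1$ for $k\ge1$, and $V^\e_t/\rho\to1$ a.s.\ for each fixed $t>0$.

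For $\beta=2$ we have $\Theta(y)\sim\sgn y\cdot\ln|y|$ as $|y|\to\infty$. For $\beta>2$ the limits $\Theta_{\pm1}=\Theta(\pm\infty)$ are finite, and we put $\Theta_0=\Theta(0)$. It follows that, a.s.\ for each $t>0$,
\begin{align*}
\Big(\ln\frac1\e\Big)^{-1}\Big(X^\e_t-\frac{\rho t}\e\Big)&\to\frac12\sum_{0\le t_k\le t}\sgn J_k,&&\beta=2,\\
\rho^{\beta-2}\Big(X^\e_t-\frac{\rho t}\e\Big)&\to\sum_{0\le t_k\le t}\Theta_{\sgn J_k},&&\beta>2 .
\end{align*}

\end{document}
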